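\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\greedy}{\mathsf{Greedy}}
\newcommand{\gf}{\mathsf{GreedyFuture}}
\newcommand{\smooth}{\mathsf{Smooth}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Smooth heaps and Greedy, row by row:\\ a short proof of the heap--BST duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the duality between self-adjusting heaps and binary
search trees (Kozma, Saranurak, 2018). The duality says that every stable heap
algorithm, used for sorting, yields a binary search tree (BST) algorithm of the
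same asymptotic cost, and that the smooth heap has the same asymptotic cost as
the Greedy BST algorithm on the inverse permutation.

Our main observation is that the state of the smooth heap can be read off from
the output of Greedy. If we cut the input at the positions that Greedy touches
at time $s$, then the keys remaining in the pieces are exactly the trees of the
smooth heap after $s$ extract-mins. This follows from one induction with two
cases. For a general stable heap, we maintain a BST alongside the heap under a
single invariant, and then reverse time. Both arguments give explicit constants:
$L$ links on $n$ keys correspond to a BST cost between $L+1$ and $2L+n$.
\end{abstract}

\section{Introduction}

Heaps and binary search trees each give a way to sort. With a heap we insert all
keys and repeatedly extract the minimum. With a BST we insert the keys one by
one and traverse the result. Kozma and Saranurak~\cite{KS} discovered that, for a
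large class of self-adjusting heaps, the first process can be turned into the
second by exchanging positions and values in the input.

\paragraph{Connecting BSTs and heaps.}
Their result has two parts. The \emph{general transformation} converts any
algorithm in their stable heap model into an offline BST algorithm. The
\emph{Smooth-Greedy transformation} shows that one such algorithm, the smooth
heap, matches up to a constant factor the Greedy BST
algorithm~\cite{Luc88,Mun00,DHIKP}. Bounds for Greedy, such as those for
pattern-avoiding inputs~\cite{CGKMS,CPY} and the recent competitiveness
bounds~\cite{GPSW,Lew}, thereby become bounds for a practical sorting algorithm.

The proof in~\cite{KS} builds a planar point set link by link, in an order that
follows neither its rows nor its columns. For the smooth heap it maintains five
invariants through two kinds of phases. It then identifies the resulting set
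with the output of Greedy by developing a non-deterministic version of Greedy,
based on a five-point gadget. Since both algorithms are simple, one may hope for
a more direct explanation.

\medskip
\noindent\textit{\textbf{Question.} What does a single step of Greedy say about
the state of the smooth heap?}

\subsection{Our results}

We prove both parts of the duality at full strength, from the definitions.

\paragraph{Smooth heaps.}
The positions touched by Greedy at time $s$ cut the input into intervals. We
show that these intervals group the keys larger than $s$ exactly as the trees of
the smooth heap do after $s$ extract-mins (Table~\ref{tab}). The heap pays for
the intervals that still contain a key. Greedy pays for their endpoints, plus
$n$ in total. The comparison of costs follows.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc|l}
$s$ & \multicolumn{7}{c|}{row $s$ of Greedy} & trees after $s$ extract-mins\\
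\hline
7 &   & $\bullet$ & $\times$ & $\bullet$ &   &   &   & none\\
6 &   &   & 7 & $\bullet$ & $\times$ & $\bullet$ &   & $\{7\}$\\
5 &   &   & 7 & $\bullet$ & 6 & $\bullet$ & $\times$ & $\{7\},\{6\}$\\
4 & $\times$ & $\bullet$ & 7 & $\bullet$ & 6 &   & 5 & $\{7\},\{6,5\}$\\
3 & 4 &   & 7 & $\bullet$ & 6 & $\times$ & 5 & $\{4,7\},\{6\},\{5\}$\\
2 & 4 & $\bullet$ & 7 & $\times$ & 6 & 3 & 5 & $\{4\},\{7\},\{6,3,5\}$\\
1 & 4 & $\times$ & 7 & 2 & 6 & 3 & 5 & $\{4\},\{7,2,6,3,5\}$
\end{tabular}
\caption{The smooth heap on $X=(4,1,7,2,6,3,5)$, an input taken from~\cite{KS},
and Greedy on the inverse of $X$. A cross is an access, a dot is any other touch,
and the numbers are the keys still in the heap, at their input positions.}
\label{tab}
\end{table}

\paragraph{General transformation.}
We store the input positions of the remaining keys in a BST, arranged so that
each subtree of the heap, less its two extreme positions, is a subtree of the
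BST. Each extract-min becomes a deletion. Played backwards, the deletions are
the required insertions. No geometry is needed.

\subsection{Related work and structure of the paper}

The models, the smooth heap and the duality itself are due to Kozma and
Saranurak~\cite{KS}, whose proof is the only earlier one we know of. Later
papers quote the duality~\cite{MPWZ,CPY,GPSW}, or bound the amortized cost of
the smooth heap without comparing it to Greedy~\cite{HKST,ST}.

Several of our ingredients are known, and we include their short proofs.
Lemma~\ref{lem:order} is the order-preserving property of stable links (see
also~\cite{HKST,MPWZ}), and Lemma~\ref{lem:run} restates the treap view of the
smooth heap. Both go back to~\cite{KS}, as does the idea of paying for the two
endpoints of a subtree. Lemma~\ref{lem:greedy}(i) is the hidden-element property
of Chalermsook et al.~\cite{CGKMS}, which also enters the proof in~\cite{KS}.
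Recovering a tree from the future touch times in a point set is an idea of
Demaine et al.~\cite{DHIKP}, who apply it to BSTs. Our general transformation
was suggested by the encoding of heaps as tournament trees, discussed by Munro
et al.~\cite{MPWZ} following Fredman. What we add is the row-by-row
correspondence (Theorem~\ref{thm:rows}) and the direct proofs
in~\S\,\ref{sec:proofs}.

We define the models in \S\,\ref{sec:bst} and \S\,\ref{sec:heap}, and the smooth
heap in \S\,\ref{sec:smooth}. The theorems are stated in \S\,\ref{sec:main}.
After one lemma about Greedy in \S\,\ref{sec:greedy}, we prove them in
\S\,\ref{sec:proofs}. We close with some questions in \S\,\ref{sec:open}.

\section{BST model}\label{sec:bst}

We use the model of~\cite{KS}. An operation walks through the tree from the root
and may rotate the edges that it traverses. Its cost is the number of distinct
nodes \emph{touched}. An insertion must touch the predecessor and the successor
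of the new key, where these exist. It attaches the new key as a leaf, which also
counts as touched. In \emph{insert-only mode}, an algorithm $\cB$ inserts a
permutation $Y$ of $[n]$ into an empty tree, at total cost $|\cB(Y)|$.
Algorithms are offline, i.e.\ they know $Y$ in advance. The least possible cost
is $\opt_{\mathtt{ibst}}(Y)$.

In both BSTs and heaps, a \emph{subtree} is a node together with all its
descendants. A \emph{top set} of a BST is a set of nodes closed under taking
parents, or equivalently, the complement of a union of subtrees. Rotating an
edge inside a top set $U$ keeps $U$ a top set and leaves intact every subtree
disjoint from $U$. By such rotations we can \emph{rearrange} $U$ into any BST on
the same keys, touching only $U$.

\paragraph{Greedy.}
Let $Y=(p_1,\dots,p_n)$ be a permutation of $[n]$. We call the BST keys
\emph{columns}, and say that column $p_t$ is \emph{accessed} at time $t$. Write
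$\tau_t(c)$ for the last time before $t$ at which column $c$ was touched, or $0$
if there is none.

\begin{defn}[Greedy~\cite{DHIKP}]
At time $t=1,\dots,n$, Greedy touches column $c\in[n]$ if and only if
\begin{equation}\label{eq:rule}
\tau_t(c)>\tau_t(d)\quad\text{for all $d\neq c$ in the closed interval between
$c$ and $p_t$.}
\end{equation}
The set of pairs $(c,t)$ with $c$ touched at time $t$ is $\greedy(Y)$.
\end{defn}

For $c\ne p_t$ this is the usual condition that the highest point so far in
column $c$ spans an empty rectangle with the point $(p_t,t)$. For $c=p_t$ it is
vacuous. Note that each column is first touched when it is accessed.

Demaine et al.~\cite{DHIKP} show that $\greedy(Y)$ is also the set of touches
made by the offline BST algorithm $\gf$ of Lucas~\cite{Luc88} and
Munro~\cite{Mun00}, with the initial tree chosen offline as in~\cite{KS}. The
two names are thus interchangeable. Our proofs use only~\eqref{eq:rule}.

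\begin{defn}[Cells]
Add \emph{sentinel} columns $0$ and $n+1$, regarded as touched at all times but
not counted in the cost. If $a<b$ are consecutive among the columns touched at
time $s$, then the open interval $(a,b)$ is a \emph{cell} of row $s$, with
\emph{walls} $a$ and $b$. The cell is \emph{live} if it contains $p_v$ for some
$v>s$. The least such $v$ is its \emph{leader}.
\end{defn}

As no column is touched before its access, every $p_v$ with $v>s$ lies in a live
cell of row $s$.

\section{Stable heap model}\label{sec:heap}

A stable heap is a list of ordered, min-heap-ordered trees. A \emph{link}
combines two neighboring trees by making the larger root a child of the smaller.
The new child is placed leftmost if it came from the left, and rightmost if it
came from the right. (Permitting links between siblings below the top level
changes nothing, see Appendix~\ref{app}.)

\paragraph{Sorting-mode.}
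The input is a permutation $X=(x_1,\dots,x_n)$ of $[n]$, and the initial list
$F_0$ consists of the singletons $x_1,\dots,x_n$. For $s=1,\dots,n$,
\emph{round} $s$ performs an extract-min. It links the trees of $F_{s-1}$ into
one tree $H_s$ and deletes the root, which is $s$. The subtrees of the children
of $s$ form the next list $F_s$. An algorithm $\cA$ chooses the links, and its
cost $|\cA(X)|$ is their number. The least possible cost is
$\opt_{\mathtt{stable}}(X)$.

Let $k_s$ be the number of trees in $F_s$. Round $s$ makes $k_{s-1}-1$ links.
Since $k_0=n$ and $k_n=0$,
\begin{equation}\label{eq:cost}
|\cA(X)|=\sum_{s=1}^{n-1}k_s\ \ge\ n-1 .
\end{equation}

The \emph{column} $p_v$ of a key $v$ is its position in $X$. Thus
$X'=(p_1,\dots,p_n)$ is the inverse of $X$, and $(X')^r=(p_n,\dots,p_1)$ is the
reverse of the inverse.

\begin{lem}\label{lem:order}
At any moment, list the keys in the heap by column. Then every subtree is a
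contiguous part of this list, and the top-level trees occur in their
left-to-right order.
\end{lem}

\begin{proof}
Read the top-level trees from left to right. Within a tree, recursively read the
children that came from the left, then the root, then the children that came
from the right. Initially this reading is $X$. A link does not change it, and a
deletion only removes the deleted key.
\end{proof}

\section{The smooth heap}\label{sec:smooth}

The smooth heap~\cite{KS}, denoted $\smooth$, uses the following rule. While
there are at least two trees, it picks a root $x$ that exceeds each of its (one
or two) neighboring roots, and links $x$ with the largest such neighbor.

The \emph{run} of a root $v$ is the maximal stretch of consecutive trees that
includes the tree of $v$ and has no root smaller than $v$. The roots just
outside the run, if any, are its \emph{delimiters}.

\begin{lem}\label{lem:run}
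If $v$ is a root in $F_{s-1}$, then its subtree in $H_s$ consists of the keys of
its run in $F_{s-1}$.
\end{lem}

\begin{proof}
When $v$ is about to become a child, or is the last root, its run is its own
tree, and this subtree is the one that appears in $H_s$. So it suffices to show
that linking a root $x\neq v$ below its neighbor $y$ preserves the set of keys
in the run of $v$.

The root $x$ is not a delimiter, as a delimiter is smaller than its neighbor
inside the run. Hence the set could change only if $x$ is in the run and $y$ is
a delimiter. But then the other neighbor of $x$ exists and lies in the run, so
it is at least $v>y$. This contradicts the choice of $y$.
\end{proof}

\section{The transformations and their consequences}\label{sec:main}

Throughout, $X$ is a permutation of $[n]$ with $n\ge2$.

\begin{thm}[Smooth-Greedy transformation]\label{thm:smooth}
For every $X$,
\[
|\smooth(X)|+1\ \le\ |\greedy(X')|\ \le\ 2\,|\smooth(X)|+n .
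\]
\end{thm}

We derive this from an exact statement, which answers the question of the
introduction.

\begin{thm}[Rows and rounds]\label{thm:rows}
Run the smooth heap on $X$ and Greedy on $X'$. For every $s\in[n]$, the key sets
of the trees of $F_s$ are exactly the sets $\{w>s: p_w\in C\}$, where $C$ ranges
over the live cells of row $s$.
\end{thm}

\begin{thm}[General transformation]\label{thm:general}
For every stable heap algorithm $\cA$ there is an offline BST algorithm $\cB$ in
insert-only mode such that, for every $X$,
\[
|\cA(X)|+n\ \le\ |\cB((X')^r)|\ \le\ 2\,|\cA(X)|+n .
\]
\end{thm}

By~\eqref{eq:cost}, every execution has at least $n/2$ links. We thus recover
the two main theorems of~\cite{KS}, and with them the upper and lower bounds for
heaps that are deduced there.

\begin{cor}[\cite{KS}]
For every $X$, and for $\cA$ and $\cB$ as above,
\[
|\gf(X')|=\Theta(|\smooth(X)|),\qquad |\cB((X')^r)|=\Theta(|\cA(X)|).
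\]
In particular, $\opt_{\mathtt{ibst}}((X')^r)=O(\opt_{\mathtt{stable}}(X))$.
\end{cor}

\section{Two properties of Greedy}\label{sec:greedy}

\begin{lem}\label{lem:greedy}
Let columns $a<b$, possibly sentinels, be touched at time $s$, and let
$s<v\le n+1$.
\begin{enumerate}
\item[(i)] If no column of $(a,b)$ is accessed at times $s+1,\dots,v-1$, then
none is touched at these times.
\item[(ii)] If $(a,b)$ is a live cell of row $s$ with leader $v$, then $a$ and
$b$ are touched at time $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise, let $t$ be the first of these times at which some $c\in(a,b)$ is
touched. By symmetry assume $p_t\le a$. Then $p_t\le a<c$ and
$\tau_t(c)\le s\le\tau_t(a)$, contradicting~\eqref{eq:rule}.

(ii) No column of the cell is touched at time $s$, nor, by (i), at times
$s+1,\dots,v-1$. So $\tau_v(d)<s\le\tau_v(a),\tau_v(b)$ for all $d\in(a,b)$.
Since $p_v\in(a,b)$, each wall is a sentinel or satisfies~\eqref{eq:rule} at
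time $v$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The general transformation}

The \emph{ends} of a subtree of the heap are the smallest and the largest column
of its keys. The columns of its other keys form its \emph{interior}. Note that
the interior of a subtree contains the interiors of all subtrees within it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
While $\cA$ runs, we keep a BST $B$ on the columns of the keys in the heap.

\medskip
\noindent\textbf{Invariant.} \emph{The interior of every subtree of the heap is
empty or is the node set of a subtree of $B$.}
\medskip

Initially all interiors are empty, so we may start with any BST on $[n]$.

\emph{A link.} Let $U$ be the set of ends of the top-level trees before the
link. Its complement is the union of their interiors, so $U$ is a top set. Let
$a<b$ be the ends of the tree created by the link. Both lie in $U$. Rearrange
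$U$ so that $a$ is the root and $b$ is its right child. The left subtree of $b$
now holds the columns of $B$ strictly between $a$ and $b$. By
Lemma~\ref{lem:order}, this is the interior of the new tree. All other interiors
are disjoint from $U$, so the invariant is preserved.

\emph{The deletion of $s$.} Let $Q_s$ consist of $p_s$ and the ends of the trees
of $F_s$. These trees are subtrees of $H_s$, and the complement of $Q_s$ is the
union of their interiors, so $Q_s$ is a top set. By Lemma~\ref{lem:order}, the
predecessor and the successor of $p_s$ in $B$, where they exist, are ends of
these trees and so lie in $Q_s$. Rearrange $Q_s$ so that no other node of $Q_s$
is below $p_s$. Then $p_s$ is a leaf of $B$, since otherwise its predecessor or
successor would be below it. Remove this leaf. The interiors of all remaining
subtrees are disjoint from $Q_s$, so the invariant is preserved.

\emph{Reversing time.} Let \emph{step} $s$ consist of the changes to $B$ for the
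deletion of $s$ and, if $s<n$, for the links of round $s+1$. A link creates no
new ends, so every rotation of step $s$ is inside $Q_s$. After step $n$ the tree
is empty. Algorithm $\cB$ starts from the empty tree and undoes steps
$n,n-1,\dots,1$. To undo step $s$, it touches and rearranges the top set
$Q_s\setminus\{p_s\}$, attaches $p_s$ as a leaf, and rearranges $Q_s$. This is a
valid insertion of $p_s$, of cost $|Q_s|$. Finally,
$k_s+1\le|Q_s|\le2k_s+1$. Summing over $s\in[n]$ and using~\eqref{eq:cost} gives
the theorem.
\end{proof}

\subsection{The Smooth-Greedy transformation}

To prove Theorem~\ref{thm:rows} by induction, we describe every subtree of the
heap. For $1\le s\le v\le n$, let the \emph{window} $W_s(v)$ be the maximal
interval of $[n]$ that contains $p_v$ and in which Greedy touches no column at
times $s,\dots,v-1$. It exists because $p_v$ is first touched at time $v$.

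\begin{proof}[Proof of Theorem~\ref{thm:rows}]
We show by induction on $s$ that
\begin{equation}\label{eq:inv}
\text{for all $v\ge s$, the subtree of $v$ in $H_s$ has key set
$\{w\ge v: p_w\in W_s(v)\}$.}
\end{equation}
The columns of $[n]$ touched before time $v$ are $p_1,\dots,p_{v-1}$. So
$W_1(v)$ is the set of columns of the run of $v$ in $F_0$, and the case $s=1$ is
Lemma~\ref{lem:run}.

Suppose that~\eqref{eq:inv} holds for $s$. We first deduce the theorem for row
$s$. If $C$ is a live cell with leader $v$, then $W_s(v)=C$ by
Lemma~\ref{lem:greedy}(i). Hence $\{w>s:p_w\in C\}$ is the key set of the
subtree of $v$ in $H_s$. As $C$ varies, these subtrees partition the non-root
nodes of $H_s$. They are therefore the subtrees of the children of the root,
i.e.\ the trees of $F_s$. Their roots are the leaders, and by
Lemma~\ref{lem:order} they appear in the same order as the cells.

We now prove~\eqref{eq:inv} for $s+1$. Let $v>s$, let $C$ be the cell of row $s$
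that contains $p_v$, and let $u\le v$ be its leader.

\smallskip
\emph{Case 1: $u<v$.} Then $v$ is not a root of $F_s$, so it has the same
subtree in $H_{s+1}$ as in $H_s$. By Lemma~\ref{lem:greedy}(ii), both walls of
$C$ are touched at time $u$, and $s<u<v$. Thus $W_{s+1}(v)\subseteq C$. No
column of $C$ is touched at time $s$, so $W_{s+1}(v)=W_s(v)$, as required.

\smallskip
\emph{Case 2: $u=v$.} Then $v$ is a root of $F_s$. Among the live cells with
leader smaller than $v$, take the nearest one on each side of $C$. Let $a$ be
the right wall of the left one, and $b$ the left wall of the right one, using
the sentinel on a side that has no such cell. The run of $v$ consists of the
keys $w>s$ with $p_w\in(a,b)$, and all of these are at least $v$. By
Lemma~\ref{lem:greedy}(i), no column of $(a,b)$ is touched at times
$s+1,\dots,v-1$. By Lemma~\ref{lem:greedy}(ii), each of $a$ and $b$ is a
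sentinel or is touched at one of these times. Hence $W_{s+1}(v)=(a,b)$, and
Lemma~\ref{lem:run} gives~\eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
A column $c\in[n]$ touched at time $s$ is touched again later if and only if it
is a wall of a live cell of row $s$. One direction is
Lemma~\ref{lem:greedy}(ii). For the other, suppose that neither of the adjacent
cells $(a,c)$ and $(c,b)$ is live. Then no column of $(a,b)$ is accessed after
time $s$, and Lemma~\ref{lem:greedy}(i) applies with $v=n+1$.

Let $m_s$ be the number of columns in $[n]$ that are walls of live cells of row
$s$. Each column has exactly one last touch, so
\[
|\greedy(X')|=n+\sum_{s=1}^{n-1}m_s .
\]
By Theorem~\ref{thm:rows}, row $s$ has $k_s$ live cells. Each has two walls.
Their right walls are distinct, and at most one of these is a sentinel. Thus
$k_s-1\le m_s\le2k_s$, and~\eqref{eq:cost} completes the proof.
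\end{proof}

\section{Discussion and open questions}\label{sec:open}

By Theorem~\ref{thm:rows}, the smooth heap links $v$ below $s$ at some point if
and only if $v$ leads a cell of row $s$. The output of Greedy thus displays the
individual links, and not just their number. We mention two further directions.

\begin{itemize}
\item \textbf{Beyond sorting-mode:} The induction identifies each key with the
time of its extraction. Is there a version of~\eqref{eq:inv} when insertions or
decrease-keys occur between the extract-mins?
\item \textbf{The converse:} Kozma and Saranurak ask which BST algorithms arise
from stable heaps. Cells can be defined for any execution in insert-only mode.
For which executions, other than that of Greedy, do the live cells describe the
rounds of a stable heap?
\end{itemize}

\begin{thebibliography}{CGKMS15}

\bibitem[CGKMS15]{CGKMS}
P.~Chalermsook, M.~Goswami, L.~Kozma, K.~Mehlhorn, and T.~Saranurak.
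Pattern-avoiding access in binary search trees.
In \emph{FOCS}, 2015. arXiv:1507.06953.

\bibitem[CPY24]{CPY}
P.~Chalermsook, S.~Pettie, and S.~Yingchareonthawornchai.
Sorting pattern-avoiding permutations via 0-1 matrices forbidding product
patterns. In \emph{SODA}, 2024. arXiv:2307.02294.

\bibitem[DHIKP09]{DHIKP}
E.~D. Demaine, D.~Harmon, J.~Iacono, D.~Kane, and M.~P\u{a}tra\c{s}cu.
The geometry of binary search trees. In \emph{SODA}, pages 496--505, 2009.

\bibitem[GPSW26]{GPSW}
Y.~Guo, S.~Pettie, D.~Skora, and C.~Wan.
The Greedy binary search tree is non-trivially competitive.
arXiv:2608.04410, 2026.

\bibitem[HKST21]{HKST}
M.~Hartmann, L.~Kozma, C.~Sinnamon, and R.~E. Tarjan.
Analysis of smooth heaps and slim heaps. In \emph{ICALP}, 2021.
arXiv:2107.04919.

\bibitem[KS18]{KS}
L.~Kozma and T.~Saranurak.
Smooth heaps and a dual view of self-adjusting data structures.
In \emph{STOC}, pages 801--814, 2018. Full version: arXiv:1802.05471.

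\bibitem[Lew26]{Lew}
M.~Lewenstein. Greedy BST is $O(\log\log n)$-competitive.
arXiv:2611.35169, 2026.

\bibitem[Luc88]{Luc88}
J.~M. Lucas. Canonical forms for competitive binary search tree algorithms.
Technical Report DCS-TR-250, Rutgers University, 1988.

\bibitem[MPWZ19]{MPWZ}
J.~I. Munro, R.~Peng, S.~Wild, and L.~Zhang.
Dynamic optimality refuted -- for tournament heaps. arXiv:1908.00563, 2019.

\bibitem[Mun00]{Mun00}
J.~I. Munro. On the competitiveness of linear search. In \emph{ESA}, 2000.

\bibitem[ST23]{ST}
C.~Sinnamon and R.~E. Tarjan. Efficiency of self-adjusting heaps.
arXiv:2307.02772, 2023.

\end{thebibliography}

\appendix
\section{Links below the top level}\label{app}

Kozma and Saranurak remark that links between neighboring siblings at lower
levels can be postponed until they are at the top level. We check this here, so
that Theorem~\ref{thm:general} also covers executions with such links.

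Place the initial list below a dummy root $0$ and keep the extracted keys in
place. An execution is then a sequence of links that ends in the path
$0,1,\dots,n$. The \emph{owner} of a link is the common parent of the two linked
siblings.

Suppose that a link $\ell$ with owner $u$ is immediately followed by a link
$\ell'$ with owner $u'<u$. The link $\ell$ changes only the child lists of $u$
and of one child of $u$, so $\ell'$ is already possible before $\ell$. The link
$\ell'$ changes only the lists of $u'$ and of one child of $u'$. So the only list
that both can change is that of $u$, which $\ell'$ can only extend at one end.
This does not separate the siblings linked by $\ell$, and the two links can be
swapped with the same result.

By such swaps, sort the links by owner. The child list of $s$ is changed only by
links with owner at most $s$, so after these links it has its final form, the
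single child $s+1$. Hence for $0\le s<n$ the links with owner $s$ form round
$s+1$ of an execution as in \S\,\ref{sec:heap}, with the same total cost.

\end{document}
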